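\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[inline]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hopf}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sq}{\mathcal{S}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Positive operators analytic on $L^{1}$]{The sharp class for pointwise convergence of positive operators that are analytic on $L^{1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study almost everywhere convergence of $T^{n} f$,
where $T$ is a positive contraction of $L^{1}$ and $L^{\infty}$ that satisfies the Ritt condition on $L^{1}$,
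and the same problem for semigroups that are bounded analytic on $L^{1}$.
We show that convergence can fail for integrable $f$,
even for a symmetric Markov semigroup of angle $\pi/2$.
The maximal, square and variation functions are then not of weak type $(1,1)$,
which answers questions of Hults and Reinhold-Larsson.
We also prove a maximal inequality and convergence on $L \log\log\log L$,
and we show that this Orlicz class cannot be enlarged.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

Let $(X, m)$ be a $\sigma$-finite measure space.
A positive linear operator $T$ on $L^{1}(m)$ is called \emph{sub-Markovian}
if it increases neither the $L^{1}$ norm nor the $L^{\infty}$ norm.
Our subject is the pointwise behavior of $T^{n} f$ under the Ritt condition
\begin{equation}\label{eqn:ritt}
\| T^{n} - T^{n+1} \|_{L^{1} \to L^{1}} \le \frac{K}{n}, \quad \forall n \ge 1.
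\end{equation}
For a strongly continuous semigroup $T_{t} = e^{-tA}$ of sub-Markovian operators on $L^{1}(m)$,
the corresponding condition is bounded analyticity on $L^{1}$, that is,
\begin{equation}\label{eqn:analytic}
\| A T_{t} \|_{L^{1} \to L^{1}} \le \frac{K}{t}, \quad \forall t > 0.
\end{equation}
No kernel estimate and no geometric structure on $X$ is assumed.

For $1 < p < \infty$, analyticity on $L^{p}$ is enough for pointwise convergence.
Extending Stein's theorems for symmetric operators \cite{St61, St70},
Le Merdy and Xu \cite{LX1, LX2} proved maximal, square function and variation inequalities
for all positive Ritt contractions of $L^{p}$ (see also \cite{CCL}).
Near $p = 1$, the even powers of a symmetric Markov operator converge almost everywhere on $L \log L$
by the work of Rota \cite{Ro} and Burkholder \cite{Bu},
and Ornstein \cite{Or} showed that they may diverge on $L^{1}$.
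However, symmetry gives analyticity only for $p > 1$,
so Ornstein's theorem does not tell us what happens under \eqref{eqn:ritt}.

The known examples suggest that \eqref{eqn:ritt} might be the right hypothesis at the endpoint.
Self-adjoint semigroups with Gaussian bounds on $\R^{d}$ are holomorphic of angle $\pi/2$ on $L^{1}$ (see \cite{Ou}),
and their maximal operators are of weak type $(1,1)$.
For large classes of convolution operators on $\Z$,
Cuny \cite{Cu} proved both \eqref{eqn:ritt} and the weak type $(1,1)$ maximal inequality,
building on the work of Bellow and Calder\'on \cite{BC}.
These proofs depend on the kernels.
For an arbitrary Ritt operator on $L^{1}$,
Hults and Reinhold-Larsson \cite{HR1, HR2} showed that
\[
Q_{\alpha, s, r} f = \Big( \sum_{n \ge 1} n^{\alpha} |T^{n} (I - T)^{r} f|^{s} \Big)^{1/s}
\]
is bounded on $L^{1}$ if $sr > \alpha + 1$.
They asked whether it is of weak type $(1,1)$ in the critical case $sr = \alpha + 1$,
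and for which $s$ the $s$-variation of $(T^{n} f)$ is of weak type $(1,1)$.
They also pointed out that only partial results are known for the maximal function $\sup_{n} |T^{n} f|$.

We answer these questions in the negative and determine the integrability that is actually needed.
It is described by the function
\[
\ell(s) := \log\log\log (e^{e^{e}} + s), \quad s \ge 0.
\]
Our first result is the counterexample.

\begin{theorem}\label{thm:divergence}
There exist a probability space $(X, m)$ and a symmetric Markov semigroup $(T_{t})$ on it,
which is bounded holomorphic of angle $\pi/2$ on $L^{1}(m)$, with the following property.
If $\phi \colon [0, \infty) \to [1, \infty)$ is nondecreasing and
$\liminf_{s \to \infty} \phi(s) / \ell(s) = 0$,
then there exists $f \ge 0$ such that $\int_{X} f \phi(f) \, dm < \infty$ and
\begin{equation}\label{eqn:divergence}
\limsup_{n \to \infty} T_{1}^{n} f = \limsup_{t \to 0} T_{t} f = \infty \quad \text{a.e.}
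\end{equation}
In particular, $T = T_{1}$ is a symmetric Markov operator satisfying \eqref{eqn:ritt}
whose powers diverge almost everywhere for some $f \in L^{1}(m)$.
\end{theorem}

\begin{corollary}\label{cor:square}
Let $T = T_{1}$ and $f$ be as in Theorem \ref{thm:divergence}, and let $1 \le s < \infty$.
Then the functions
\[
\Sq_{s} f := \Big( \sum_{n \ge 1} n^{s-1} |T^{n} (I - T) f|^{s} \Big)^{1/s},
\qquad
\sup_{n \ge 1} n |T^{n} (I - T) f|
\]
and the $s$-variation of $(T^{n} f)_{n \ge 1}$ are infinite almost everywhere.
Hence none of these operators is of weak type $(1,1)$.
\end{corollary}

Here $\Sq_{s} = Q_{s-1, s, 1}$ is the critical case with $r = 1$,
and $\Sq_{2}$ is the Littlewood--Paley--Stein square function.
Other values of $r$ are not treated.

Arranging for concentrated masses to arrive at different times is also the basis of
Ornstein's example and of Tao's adaptation of it to the free group \cite{Tao}.
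The difficulty in our setting is that a precisely timed arrival is what \eqref{eqn:analytic} seems to forbid.
We get around this in two steps:
\begin{enumerate*}[label=(\roman*)]
\item we use precise clocks that almost always break down, which makes them harmless for analyticity, and
\item we feed the mass of each broken clock into a slower one, so that none of it is wasted.
\end{enumerate*}

Our second result shows that nothing worse can happen.

\begin{theorem}\label{thm:maximal}
Let $T$ be a sub-Markovian operator satisfying \eqref{eqn:ritt}. Then
\begin{equation}\label{eqn:maximal}
m \Big( \sup_{n \ge 1} |T^{n} f| > \lambda \Big)
\le
C \int_{X} \frac{|f|}{\lambda} \, \ell \Big( \frac{|f|}{\lambda} \Big) \, dm,
\quad \forall f \in L^{1}(m), \ \lambda > 0,
\end{equation}
where $C$ depends only on $K$.
If $\int_{X} |f| \, \ell(|f|) \, dm < \infty$, then $T^{n} f$ converges almost everywhere.

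Similarly, let $(T_{t})$ be a sub-Markovian semigroup satisfying \eqref{eqn:analytic}.
Then \eqref{eqn:maximal} holds for $\sup_{t > 0} |T_{t} f|$.
If $\int_{X} |f| \, \ell(|f|) \, dm < \infty$, then $T_{t} f$ converges almost everywhere as $t \to \infty$,
and $T_{t} f \to f$ almost everywhere as $t \to 0$.
\end{theorem}

No symmetry is required here.
The three logarithms have separate origins.
If $0 \le f \le \Lambda$, an entropy estimate bounds $z \partial_{z} T_{z} f$ by $\log \Lambda$ in a complex sector,
outside a set of measure $C \| f \|_{1}$.
On the real axis this bound improves to a power of $\log\log \Lambda$.
Finally, resolving time to a relative precision $\delta$ costs a factor $\log(1/\delta)$.

Spector and Stockdale \cite{SS} recently used a related division for the heat semigroup on $\R^{d}$.
They cut off high frequencies in logarithmic time, lose a constant for each remaining dyadic scale,
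and obtain a weak type constant of order $\log d$.
Their tools are partial balayage and explicit kernels.
We use instead a weighted form of Stein's interpolation theorem and a second moment estimate.

\subsection*{Organization of the paper}
Sect. \ref{sec:preliminaries} collects facts on analytic semigroups and reduces powers to semigroups.
In Sect. \ref{sec:chains}, we construct a sequence of finite Markov chains.
Their product gives Theorem \ref{thm:divergence} and Corollary \ref{cor:square} in Sect. \ref{sec:divergence}.
In Sect. \ref{sec:derivative}, we estimate time derivatives pointwise,
and in Sect. \ref{sec:weak} we prove Theorem \ref{thm:maximal}.
The last two sections do not depend on Sects. \ref{sec:chains} and \ref{sec:divergence}.

\subsection*{Notation}
\begin{itemize}
\item $\one_{E}$ is the indicator function of a set $E$.
\item $\| \cdot \|_{p}$ is the norm of $L^{p}(m)$.
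\item $\| B \|$ is the operator norm of $B$ on $L^{1}(m)$, unless stated otherwise.
\item $\Sigma_{\psi} := \{ z \neq 0 \colon |\arg z| < \psi \}$.
\end{itemize}
We always take $K \ge 1$.
Constants $c$ and $C$ may change from line to line.
They are absolute in Sects. \ref{sec:chains} and \ref{sec:divergence} unless a dependence is shown,
and elsewhere they depend only on $K$.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Analytic semigroups}

Let $(T_{t})$ be a sub-Markovian semigroup satisfying \eqref{eqn:analytic}.
Then $\| A^{k} T_{t} \| \le (kK/t)^{k}$ for $k \ge 1$.
By Taylor expansion at $t = \re z$, the semigroup extends holomorphically to $\Sigma_{\vartheta}$, and
\begin{equation}\label{eqn:sector}
\| T_{z} \| \le 2, \quad \forall z \in \Sigma_{\vartheta},
\qquad \text{where} \quad \tan \vartheta = \frac{1}{2eK}.
\end{equation}
Conversely, boundedness in a sector implies \eqref{eqn:analytic} by Cauchy's estimate.
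Integrating \eqref{eqn:analytic}, we see that each $T_{h}$ with $h > 0$ satisfies \eqref{eqn:ritt} with the same $K$.

A power series that converges absolutely in $L^{1}$ converges absolutely almost everywhere.
Hence $T_{z} f$ has a version for which $z \mapsto T_{z} f(x)$ is holomorphic in $\Sigma_{\vartheta}$ for a.e. $x$,
with derivative $-A T_{z} f(x)$ (see \cite[Chapter III]{St70}).
We always use this version.

For $0 \le f \in L^{1}(m)$, put $\Hopf f := \sup_{t > 0} t^{-1} \int_{0}^{t} T_{s} f \, ds$.
The Hopf--Dunford--Schwartz theorem \cite[Section VIII.7]{DS} states that
\begin{equation}\label{eqn:hopf}
m( \Hopf f > \lambda ) \le C \lambda^{-1} \| f \|_{1}.
\end{equation}
The resolvents $\Gamma_{\tau} := (I + \tau A)^{-1} = \int_{0}^{\infty} e^{-s} T_{\tau s} \, ds$, $\tau > 0$, are sub-Markovian.
The integral formula gives
\begin{equation}\label{eqn:resolvent}
\Gamma_{\tau} f \le \Hopf f,
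\qquad
T_{t} \Gamma_{\tau} f \le e^{t/\tau} \Gamma_{\tau} f
\qquad (f \ge 0).
\end{equation}

We also need the usual generation theorem (see \cite[Section II.4]{EN}).
If a bounded operator $G$ satisfies $\| z (z - G)^{-1} \| \le M$ for $|\arg z| \le \pi - \epsilon$,
then $\| e^{zG} \| \le C(M, \epsilon)$ for $|\arg z| \le \pi/2 - 2\epsilon$.

\subsection{Ritt operators}

The next lemma lets us replace powers by a semigroup.

\begin{lemma}\label{lem:poisson}
Let $T$ be sub-Markovian and satisfy \eqref{eqn:ritt}. Set $A = I - T$ and $T_{t} = e^{-tA}$.
Then $(T_{t})$ is sub-Markovian, it satisfies \eqref{eqn:analytic} with constant $2K$, and
\[
\Big\| \sup_{n \ge 1} |T_{n} f - T^{n} f| \Big\|_{1} \le C \| f \|_{1}.
\]
\end{lemma}

\begin{proof}
We have $T_{t} = e^{-t} \sum_{n} t^{n} T^{n} / n!$ and $\| A T^{n} \| \le 2K/(n+1)$ for $n \ge 0$.
This proves the first two claims. It also gives
\[
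\| A^{k} T^{n} \| + \| A^{k} T_{n} \| \le C (n+1)^{-k}, \quad k \le 3, \ n \ge 0.
\]
Write $T_{1} = T + A^{2} B$, where $B$ is a power series in $A$ with $\| B \| \le e^{2}$.
Then $D_{n} := T_{n} - T^{n}$ satisfies $D_{0} = 0$ and
\[
D_{n} = A^{2} B \sum_{i=0}^{n-1} T^{i} T_{n-1-i},
\qquad
D_{n+1} - D_{n} = A^{2} B T_{n} - A D_{n}.
\]
In each term of the sum, one of the two indices is at least $(n-1)/2$.
Therefore $\| D_{n+1} - D_{n} \| \le C (n+1)^{-2}$.
Since $\sup_{n} |D_{n} f| \le \sum_{n} |(D_{n+1} - D_{n}) f|$, the lemma follows.
\end{proof}

\section{Finite Markov chains}\label{sec:chains}

The purpose of this section is to prove the following finite version of Theorem \ref{thm:divergence}.

\begin{proposition}\label{prop:finite}
There are absolute constants $c_{0}, C_{0} > 0$ with the following property.
For each integer $k \ge 2$, there exist a finite probability space $(X_{k}, m_{k})$,
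the generator $G_{k}$ of an irreducible Markov chain that is reversible with respect to $m_{k}$,
a function $f_{k} \ge 0$ and a finite set $\mathcal{T}_{k} \subset 4^{-k} \Z \cap [1, \infty)$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\sup_{k} \sup_{z \in \Sigma_{\psi}} \| e^{z G_{k}} \| < \infty$ for every $\psi < \pi/2$;
\item $\| f_{k} \|_{1} = 1$ and $f_{k} \le \Lambda_{k} := \exp\exp\exp(C_{0} k)$;
\item $m_{k} \big( \max_{t \in \mathcal{T}_{k}} e^{t G_{k}} f_{k} \ge c_{0} k \big) \ge 1/4$.
\end{enumerate}
\end{proposition}

Fix $k \ge 2$, and set
\[
Y = \{ 0, 1, \dots, 4^{k} - 1 \}, \quad
s_{y} = 1 + 4^{-k} y, \quad
R = 16^{k+3}, \quad
p = \frac{1}{k}, \quad
J = p^{-R}.
\]
For a matrix $B$, we write $\| B \|_{\mathrm{row}} = \max_{\xi} \sum_{\xi'} |B(\xi, \xi')|$.
This norm is submultiplicative.
If $m(\xi) B(\xi, \xi')$ is symmetric in $(\xi, \xi')$, it equals the operator norm of $B$ on $L^{1}(m)$.

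\subsection{A hierarchical chain}

For $1 \le d \le k$, divide $Y$ into blocks of $4^{d}$ consecutive integers,
and let $P_{d}$ be the operator that averages over these blocks.
Consider the hierarchical Laplacian (see, e.g., \cite{BGPW})
\[
H = \sum_{d=1}^{k} 4^{k-d} (P_{d} - I).
\]
Put $\lambda_{d} = \sum_{i=d}^{k} 4^{k-i}$ and $\lambda_{k+1} = 0$.
Since $P_{d} P_{i} = P_{\max \{ d, i \}}$, we have
\begin{equation}\label{eqn:hierarchical}
e^{\tau H} = e^{-\tau \lambda_{1}} I + \sum_{d=1}^{k} \big( e^{-\tau \lambda_{d+1}} - e^{-\tau \lambda_{d}} \big) P_{d}.
\end{equation}
Note that $\lambda_{d+1} \le 4^{k-d}/3$.
Thus, if $x$ and $y$ lie in the same block of length $4^{d}$, then
\begin{equation}\label{eqn:kernel}
e^{\tau H}(y, x) \ge c \, 4^{-d}
\quad \text{whenever} \quad
\tfrac{1}{8} \, 4^{d-k} \le \tau \le 2 \cdot 4^{d-k}.
\end{equation}

\subsection{Clocks}

The state space $X_{k}$ consists of \emph{terminal states} $(y, j)$ and \emph{clock states} $(y, j, i)$,
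where $y \in Y$, $1 \le j \le J$ and $0 \le i < R$.
We call $j$ the \emph{stage}.
We first define a nonreversible chain $(Z_{t})$ with generator $Q_{0}$.

On the terminal states of stage $j$, the chain moves in the variable $y$ with generator $2^{-j} H$.
At a clock state $(y, j, i)$, it waits for an exponential time of rate
\[
r_{y, j} = \frac{R}{2^{j} s_{y}}
\]
and then makes one of two moves, chosen independently of the waiting time.
\begin{itemize}
\item With probability $p$ it \emph{advances} to $(y, j, i+1)$, or to $(y, j)$ if $i = R - 1$.
\item With probability $1 - p$ it \emph{restarts} at $(y, j+1, 0)$, or moves to $(y, J)$ if $j = J$.
\end{itemize}
For $x \in Y$, write $x = \sum_{d=1}^{k} x_{d} 4^{d-1}$ with $x_{d} \in \{ 0, 1, 2, 3 \}$,
and let $\nu(x)$ be the number of $d$ such that $x_{d} \ge 2$.

\begin{lemma}\label{lem:arrival}
Let $Z_{0}$ be uniformly distributed on $X^{0} := \{ (y, 1, 0) \colon y \in Y \}$. Then
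\[
\mathbb{P} \big( Z_{2^{j} s_{x}} = (x, j) \big) \ge \frac{c \, \nu(x)}{4^{k} J},
\quad \forall x \in Y, \ 1 \le j \le J.
\]
\end{lemma}

\begin{proof}
Start the chain at $(y, 1, 0)$.
Let $\Omega_{j}$ be the event that it restarts in each stage before $j$ and advances $R$ times in stage $j$.
Since $p^{R} = 1/J$,
\[
\mathbb{P}(\Omega_{j}) = \Big( 1 - \frac{1}{J} \Big)^{j-1} \frac{1}{J} \ge \frac{1}{eJ}.
\]
Condition on $\Omega_{j}$, and let $\rho$ be the time of arrival at $(y, j)$.
The time spent in the clock states of stage $j$ is a sum of $R$ independent exponential variables.
Its mean is $2^{j} s_{y}$, and its standard deviation is at most $2^{j+1} R^{-1/2}$.
In a stage $j' < j$, the expected number of states visited is at most $1/(1-p) \le 2$,
and each waiting time has mean at most $2^{j'+1}/R$.
Therefore
\[
\mathbb{E} \big[ \, |2^{-j} \rho - s_{y}| \bigm| \Omega_{j} \big]
\le 2 R^{-1/2} + 4 R^{-1} \le \tfrac{1}{4} \, 4^{-k},
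\]
and hence
\begin{equation}\label{eqn:arrival}
\mathbb{P} \big( \Omega_{j} \cap \{ |2^{-j} \rho - s_{y}| \le \tfrac{1}{2} \, 4^{-k} \} \big) \ge \frac{1}{2eJ}.
\end{equation}

Now fix $x$ and an index $d$ with $x_{d} \ge 2$.
There are $4^{d-1}$ points $y$ such that $y_{d} = 0$ and $y_{i} = x_{i}$ for all $i > d$.
Each of them lies in the same block of length $4^{d}$ as $x$, and $4^{d-1} < x - y < 4^{d}$.
On the event in \eqref{eqn:arrival}, the number $\tau = s_{x} - 2^{-j} \rho$ is therefore in the range of \eqref{eqn:kernel}.
By the strong Markov property, these starting points together contribute at least
\[
4^{d-1} \cdot 4^{-k} \cdot \frac{1}{2eJ} \cdot c \, 4^{-d}
\]
to the probability in the lemma.
Different indices $d$ give disjoint sets of starting points, so we can sum over $d$.
\end{proof}

\begin{lemma}\label{lem:Q0}
Let $0 < \epsilon < \pi/2$ and $\kappa = \sin(\epsilon/2)$. If $k \ge 2/\kappa$, then
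\[
\| z (z - Q_{0})^{-1} \|_{\mathrm{row}} \le C(\epsilon)
\quad \text{for} \quad z \neq 0, \ |\arg z| \le \pi - \epsilon.
\]
\end{lemma}

\begin{proof}
For such $z$ and all $r \ge 0$,
\begin{equation}\label{eqn:kappa}
|z + r| \ge \kappa (|z| + r).
\end{equation}
The matrix $Q_{0}$ is block triangular, and its spectrum lies in $(-\infty, 0]$.
Set $u(\xi) = \sum_{\xi'} |z (z - Q_{0})^{-1}(\xi, \xi')|$.
By \eqref{eqn:hierarchical},
\[
(z - H)^{-1} = \frac{I}{z + \lambda_{1}} + \sum_{d=1}^{k} \Big( \int_{\lambda_{d+1}}^{\lambda_{d}} \frac{d\lambda}{(z + \lambda)^{2}} \Big) P_{d}.
\]
Hence $\| z (z - H)^{-1} \|_{\mathrm{row}} \le \kappa^{-1} + \kappa^{-2}$, and the same bound holds for $2^{-j} H$.
In particular, $u \le M := 4 \kappa^{-2}$ at all terminal states.

Fix $y$, and put
\[
r_{j} = r_{y, j}, \qquad a_{j} = \frac{r_{j}}{|z + r_{j}|}, \qquad b_{j} = \frac{|z|}{|z + r_{j}|}.
\]
Let $\xi = (y, j, i)$, and let $\xi^{+}$ and $\xi^{-}$ be the states reached from it by the first and the second move.
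The row $\xi$ of the identity $(z - Q_{0})(z - Q_{0})^{-1} = I$ gives
\[
u(\xi) \le b_{j} + a_{j} \big( p \, u(\xi^{+}) + (1 - p) u(\xi^{-}) \big).
\]
Define $u_{J+1} = M$ and $u_{j} = \max \{ u_{j+1}, \max_{i} u(y, j, i) \}$.
Then $u(\xi^{+}) \le u_{j}$ and $u(\xi^{-}) \le u_{j+1}$.
Since $p a_{j} \le p/\kappa \le 1/2$, we obtain
\begin{equation}\label{eqn:recursion}
u_{j} \le \max \Big\{ u_{j+1}, \ 2 b_{j} + \frac{(1 - p) a_{j}}{1 - p a_{j}} \, u_{j+1} \Big\}.
\end{equation}

The stages with $r_{j} \le \kappa |z| / 4$ form a final segment of $\{ 1, \dots, J \}$.
There $a_{j} \le 1/4$ and $b_{j} \le 1/\kappa$,
so the second entry in \eqref{eqn:recursion} is at most $2/\kappa + u_{j+1}/2$.
By downward induction, $u_{j} = M$ in these stages.
In the remaining stages, we use $a_{j} \le 1 + b_{j}$ to get
\[
\frac{(1 - p) a_{j}}{1 - p a_{j}} = 1 + \frac{a_{j} - 1}{1 - p a_{j}} \le 1 + 2 b_{j}.
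\]
Thus $u_{j} \le (1 + 4 b_{j}) u_{j+1}$.
Moreover, $b_{j} \le |z| / (\kappa r_{j})$ and $r_{j+1} = r_{j}/2$,
so the sum of $b_{j}$ over these stages is at most $8 \kappa^{-2}$.
Consequently, $u_{1} \le M \exp(32 \kappa^{-2})$.
\end{proof}

\subsection{A reversible perturbation}

We now add rare backward moves.

\begin{proof}[Proof of Proposition \ref{prop:finite}]
Set $\gamma = 2^{-J}$ and $\eta = \gamma / (4 k R^{2})$.
Define a weight $\pi$ on $X_{k}$ by
\[
\pi(y, j) = 1, \qquad \pi(y, j, i) = \eta^{(J - j + 1) R - i}.
\]
Every move $\xi \to \xi'$ out of a clock state satisfies $\pi(\xi) \le \eta \pi(\xi')$.
Since $\eta \le 1/R$, the total weight $|\pi|$ lies between $4^{k} J$ and $2 \cdot 4^{k} J$.
Let $m_{k} = \pi / |\pi|$.

For each move $\xi \to \xi'$ out of a clock state, of rate $q$,
introduce the move $\xi' \to \xi$ with rate $q \pi(\xi) / \pi(\xi')$.
Let $Q_{1}$ be the generator of these new moves.
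Each state is the target of at most $R + 1$ moves out of clock states, and $q \le R$. Hence
\[
\| Q_{1} \|_{\mathrm{row}} \le 2 (R + 1) R \eta \le \gamma / k.
\]
The generator $Q = Q_{0} + Q_{1}$ is reversible with respect to $m_{k}$.
With $\Pi g = \int g \, dm_{k}$, we define
\[
G_{k} = Q + \gamma (\Pi - I), \qquad
f_{k} = \frac{\one_{X^{0}}}{m_{k}(X^{0})}, \qquad
\mathcal{T}_{k} = \{ 2^{j} s_{x} \colon x \in Y, \ 1 \le j \le J \}.
\]
Then $G_{k}$ is reversible and irreducible.

(i) Let $|\arg z| \le \pi - \epsilon$.
The point $z + \gamma$ lies in the same sector.
By Lemma \ref{lem:Q0} and \eqref{eqn:kappa}, for all large $k$,
\[
\| (z + \gamma - Q_{0})^{-1} \|_{\mathrm{row}} \le \frac{C(\epsilon)}{|z| + \gamma}.
\]
Thus, for $k \ge k_{0}(\epsilon)$, a Neumann series gives
$\| (z + \gamma - Q)^{-1} \|_{\mathrm{row}} \le 2 C(\epsilon) / |z|$.
Since $Q \Pi = \Pi Q = 0$,
\[
(z - G_{k})^{-1} = z^{-1} \Pi + (z + \gamma - Q)^{-1} (I - \Pi).
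\]
By reversibility, it follows that $\| z (z - G_{k})^{-1} \| \le 1 + 4 C(\epsilon)$ for $k \ge k_{0}(\epsilon)$.
Each of the finitely many remaining matrices $G_{k}$ is diagonalizable with spectrum in $(-\infty, 0]$,
so it satisfies a bound of the same form.
Now (i) follows from the generation theorem.

(ii) We have $f_{k} \le 2 J \eta^{-JR}$, $\log(1/\eta) \le C J$ and $R \le J$.
Hence $\log \| f_{k} \|_{\infty} \le C J^{3}$.
Since $\log J = 16^{k+3} \log k$, this gives (ii).

(iii) All entries of $G_{k} - Q_{0} + 2 \gamma I$ are nonnegative,
so $e^{t G_{k}} \ge e^{-2 \gamma t} e^{t Q_{0}}$ entrywise.
For $t \in \mathcal{T}_{k}$ we have $\gamma t \le 2$.
The measure $f_{k} m_{k}$ is the uniform distribution on $X^{0}$.
Therefore, by reversibility and Lemma \ref{lem:arrival}, for $t = 2^{j} s_{x}$,
\[
e^{t G_{k}} f_{k}(x, j) \ge e^{-4} \, \frac{\mathbb{P}(Z_{t} = (x, j))}{m_{k}(x, j)} \ge c \, \nu(x).
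\]
At least half of the points $x \in Y$ satisfy $\nu(x) \ge k/2$,
and the terminal states carry at least half of $m_{k}$. This proves (iii).
\end{proof}

\section{Divergence almost everywhere}\label{sec:divergence}

We run all the chains of Proposition \ref{prop:finite} independently, on widely separated time scales.

\begin{proof}[Proof of Theorem \ref{thm:divergence}]
For $n \in \Z$, put $k(n) = |n| + 2$, and let $(X, m)$ be the product of the spaces $(X_{k(n)}, m_{k(n)})$.
Each $G_{k}$ is reversible and irreducible,
so $e^{z G_{k}}$ tends to the expectation operator as $\re z \to \infty$, uniformly in the imaginary part of $z$.
Hence there are numbers $0 < \alpha_{n} < \omega_{n}$ such that
\[
\| e^{z G_{k(n)}} \| \le 1 + 2^{-|n|}
\quad \text{if} \quad |z| \le \alpha_{n} \ \text{or} \ \re z \ge \omega_{n}.
\]
Recursively in both directions from $n = 0$, choose $a_{n} > 0$ such that
\[
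a_{n+1} \alpha_{n+1} \ge 2 a_{n} \omega_{n}, \quad \forall n \in \Z.
\]
We can also require that $a_{n}$ is a multiple of $4^{k(n)}$ for $n \ge 0$,
and that $a_{n} \max \mathcal{T}_{k(n)} \to 0$ as $n \to -\infty$.
On functions of finitely many coordinates, define
\[
T_{z} = \bigotimes_{n \in \Z} \exp ( z G_{k(n)} / a_{n} ), \quad \re z > 0.
\]
This is consistent, because each factor fixes the constants.

Let $z \in \Sigma_{\psi}$ with $\psi < \pi/2$.
The $n$th factor has norm at most $1 + 2^{-|n|}$ unless
$a_{n} \alpha_{n} < |z| < a_{n} \omega_{n} / \cos \psi$.
If this happens for two indices $n < n'$, then $2^{n' - n} < 1 / \cos \psi$.
So the number of exceptional indices is bounded in terms of $\psi$,
and their factors are bounded by Proposition \ref{prop:finite} (i).
The $L^{1}$ norm of a tensor product of matrices is the product of their norms.
Thus $\| T_{z} \| \le C(\psi)$.
By density, $(T_{z})$ extends to a strongly continuous, bounded holomorphic semigroup of angle $\pi/2$ on $L^{1}(m)$.
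For real $t$, it is symmetric and Markovian.

Let $\phi$ be given.
If $\Lambda_{k} \le s < \Lambda_{k+1}$, then $\phi(\Lambda_{k}) \le \phi(s)$ and $\ell(s) \le C k$.
Hence $\liminf_{k} \phi(\Lambda_{k}) / k = 0$.
Choose $2 < k_{1} < k_{2} < \cdots$ such that $\phi(\Lambda_{k_{i}}) \le 4^{-i} k_{i}$,
and set $c_{i} = 2^{i} / k_{i} \le 1$.
Let $g_{i}^{\pm}$ be the function $f_{k_{i}}$ of the coordinate with index $n = \pm (k_{i} - 2)$, and define
\[
f = \sup_{i \ge 1} \, c_{i} \max \{ g_{i}^{+}, g_{i}^{-} \}.
\]
Since $\sum_{i} c_{i} < \infty$, we have $c_{i} g_{i}^{\pm} \to 0$ a.e., so the supremum is attained a.e.
By Proposition \ref{prop:finite} (ii),
\[
\int_{X} f \phi(f) \, dm \le 2 \sum_{i} c_{i} \phi(\Lambda_{k_{i}}) \le 2.
\]
By Proposition \ref{prop:finite} (iii), there is an event $E_{i}^{\pm}$ of probability at least $1/4$,
depending only on the coordinate $n = \pm (k_{i} - 2)$, on which
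\[
\max_{t \in a_{n} \mathcal{T}_{k_{i}}} T_{t} f
\ge c_{i} \max_{t \in a_{n} \mathcal{T}_{k_{i}}} T_{t} g_{i}^{\pm}
\ge c_{0} 2^{i}.
\]
These events are independent.
By the Borel--Cantelli lemma, almost every point lies in infinitely many $E_{i}^{+}$ and in infinitely many $E_{i}^{-}$.
The times used for $E_{i}^{+}$ are integers tending to $\infty$, and those used for $E_{i}^{-}$ tend to $0$.
This proves \eqref{eqn:divergence}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:square}]
An unbounded sequence has infinite $s$-variation.
Next, summation by parts gives
\[
T^{n} f - \frac{1}{n} \sum_{i=1}^{n} T^{i} f = \frac{1}{n} \sum_{i=1}^{n-1} i \, (T^{i+1} - T^{i}) f.
\]
The modulus of the right-hand side is at most $\sup_{i} i |T^{i} (I - T) f|$.
By H\"older's inequality, it is also at most $\Sq_{s} f$.
The averages on the left are bounded almost everywhere by the maximal ergodic theorem,
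while $T^{n} f$ is unbounded.
\end{proof}

\begin{remark}
The assumption on the $L^{\infty}$ norm cannot be removed from Theorem \ref{thm:maximal}, even for bounded functions.
Take $T$ and $f$ as above and put $g = 1 + f$.
Then $\widetilde{T} h = T(gh)/g$ is a positive contraction of $L^{1}(g \, dm)$ satisfying \eqref{eqn:ritt},
and $\sup_{n} \widetilde{T}^{n} 1 = \infty$ almost everywhere.
\end{remark}

\begin{remark}
Our chains are not translation invariant.
The example therefore says nothing about the convolution powers on $\Z$ that are studied in \cite{BC, Cu}.
\end{remark}

\section{Pointwise bounds for the time derivative}\label{sec:derivative}

In this section, $(T_{t})$ is a sub-Markovian semigroup satisfying \eqref{eqn:analytic},
and $\vartheta$ is the angle in \eqref{eqn:sector}.
Our aim is the following estimate.

\begin{proposition}\label{prop:derivative}
Let $f \in L^{1}(m)$ and $0 \le f \le \Lambda$, where $L := \log(1 + \Lambda) \ge e$.
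Then there exists a set $B$ with $m(B) \le C \| f \|_{1}$ such that
\[
|t \, \partial_{t} T_{t} f(x)| \le C (\log L)^{4}, \quad \forall t > 0, \ x \notin B.
\]
\end{proposition}

We first prove a weaker bound that is valid in a sector.

\begin{lemma}\label{lem:sector}
Let $0 \le f \in L^{1}(m) \cap L^{\infty}(m)$.
Then there exists $\Theta \ge 0$ with $\| \Theta \|_{1} \le C \int_{X} f \log(1 + f) \, dm$ such that, for a.e. $x$,
\[
|z \, \partial_{z} T_{z} f(x)|^{2} \le (1 + \Hopf f(x)) \, \Theta(x), \quad \forall z \in \Sigma_{\vartheta/4}.
\]
\end{lemma}

\begin{proof}
For $j \in \Z$, write $\tau = 2^{j}$ and set
\[
w_{j} = \Gamma_{\tau} f, \qquad d_{j} = w_{j} - w_{j+1}, \qquad W_{j} = 1 + w_{j+1}.
\]
The resolvent identity gives
\begin{equation}\label{eqn:identities}
w_{j+1} = \tfrac{1}{2} (w_{j} + \Gamma_{2\tau} w_{j}),
\qquad
\tau A T_{z} f = (I + \tau A)(I + 2 \tau A) T_{z} d_{j}.
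\end{equation}

We begin with an entropy estimate. Let
\[
\Phi(s) = (1 + s) \log(1 + s) - s = \int_{0}^{\infty} (s - \lambda)_{+} \, \frac{d\lambda}{1 + \lambda}.
\]
If $P$ is sub-Markovian and $0 \le g \in L^{1}(m)$, then $(Pg - \lambda)_{+} \le P (g - \lambda)_{+}$,
and so $\int \Phi(Pg) \le \int \Phi(g)$.
Since $\Phi''(s) = 1/(1+s)$, for $a, b \ge 0$ and $v = (a + b)/2$ we have
\[
\frac{\Phi(a) + \Phi(b)}{2} - \Phi(v) \ge \frac{(a - v)^{2}}{4 (1 + v)}.
\]
Take $a = w_{j}$ and $b = \Gamma_{2\tau} w_{j}$, and integrate. By \eqref{eqn:identities},
\[
\int_{X} \frac{d_{j}^{2}}{W_{j}} \, dm \le 4 \int_{X} \big( \Phi(w_{j}) - \Phi(w_{j+1}) \big) \, dm.
\]
Summing over $j$, we obtain
\begin{equation}\label{eqn:entropy}
\sum_{j \in \Z} \int_{X} \frac{d_{j}^{2}}{W_{j}} \, dm \le 4 \int_{X} \Phi(f) \, dm \le 4 \int_{X} f \log(1 + f) \, dm.
\end{equation}

Next, we show that the semigroup is analytic on $L^{2}$ with the weight $1/W_{j}$.
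Let $d\mu = W_{j} \, dm$ and
\[
S_{z} h = e^{-z/(2\tau)} \, W_{j}^{-1} \, T_{z} (W_{j} h).
\]
By \eqref{eqn:sector}, $S_{z}$ is holomorphic in $\Sigma_{\vartheta}$ and has norm at most $2$ on $L^{1}(\mu)$.
If $h \in L^{1}(\mu)$, $|h| \le 1$ and $t > 0$, then $|W_{j} h| \le w_{j+1} + |h|$. Hence, by \eqref{eqn:resolvent},
\[
|T_{t} (W_{j} h)| \le e^{t/(2\tau)} w_{j+1} + 1 \le e^{t/(2\tau)} W_{j},
\]
that is, $|S_{t} h| \le 1$.
For $r > 0$ and $|\omega| < \vartheta/2$, apply Stein's interpolation theorem \cite{St56} to the bounded family
\[
\zeta \mapsto S_{r \exp(2 i \omega \zeta)}, \quad 0 \le \re \zeta \le 1.
\]
We use the $L^{\infty}$ bound on the line $\re \zeta = 0$ and the $L^{1}$ bound on the line $\re \zeta = 1$.
At $\zeta = 1/2$, we find that $S_{r e^{i\omega}}$ has norm at most $\sqrt{2}$ on $L^{2}(\mu)$.
Taking $h = d_{j} / W_{j}$ gives
\begin{equation}\label{eqn:weighted}
\int_{X} \frac{|T_{z} d_{j}|^{2}}{W_{j}} \, dm \le C \int_{X} \frac{d_{j}^{2}}{W_{j}} \, dm,
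\quad \forall z \in D_{j},
\end{equation}
where $D_{j} := \{ z \in \Sigma_{\vartheta/2} \colon |z| < 4\tau \}$.

Finally, put $u(z) = T_{z} d_{j}(x)$.
By \eqref{eqn:identities}, $\tau A T_{z} f(x) = u - 3 \tau u' + 2 \tau^{2} u''$.
If $z \in \Sigma_{\vartheta/4}$ and $\tau \le |z| \le 2\tau$, then $D_{j}$ contains the disc with center $z$ and radius $c \tau$.
Cauchy's estimates in this disc yield
\[
|z \, \partial_{z} T_{z} f(x)|^{2} \le H_{j}(x) := \frac{C}{\tau^{2}} \iint_{D_{j}} |T_{\zeta} d_{j}(x)|^{2} \, d\zeta,
\]
where $d\zeta$ is the area measure.
Set $\Theta = \sum_{j} H_{j} / W_{j}$.
The bound for $\| \Theta \|_{1}$ follows from \eqref{eqn:weighted} and \eqref{eqn:entropy}.
By \eqref{eqn:resolvent}, $H_{j} \le W_{j} \Theta \le (1 + \Hopf f) \Theta$.
\end{proof}

The improvement on the real axis comes from polynomial approximation.

\begin{lemma}\label{lem:markov}
Let $L \ge e$, and let $F$ be holomorphic in $\Sigma_{\vartheta/4}$ with $|z F'(z)| \le L$.
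Assume that $F(t) \ge 0$ and $\int_{0}^{t} F(s) \, ds \le t$ for all $t > 0$.
Then $|t F'(t)| \le C (\log L)^{4}$ for all $t > 0$.
\end{lemma}

\begin{proof}
By scaling, it suffices to take $t = 1$.
Let $\rho = \sin(\vartheta/4) \le 1/2$.
The disc $|z - 1| < \rho$ lies in the sector, and $|F'| \le 2L$ there.
Write
\[
P(z) = \int_{1}^{z} F = \sum_{i \ge 1} a_{i} (z - 1)^{i}.
\]
Since $P'' = F'$, Cauchy's estimate gives $|a_{i}| \le L \rho^{-i}$ for $i \ge 2$.
Let $q$ be the Taylor polynomial of $P$ at $1$ of degree $N = \lceil \log_{2} L \rceil \ge 2$.
On the interval $[1 - \rho/2, 1 + \rho/2]$, we have $|P - q| \le L 2^{-N} \le 1$ and $|P| \le \int_{0}^{2} F \le 2$.
Markov's inequality \cite[Section 5.1]{BE} states that $\max |q'| \le (2 N^{2} / \rho) \max |q|$
for real polynomials of degree at most $N$ on an interval of length $\rho$.
Using it twice, we get
\[
|F'(1)| = |q''(1)| \le 3 (2 N^{2} / \rho)^{2}. \qedhere
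\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:derivative}]
Let $\Theta$ be as in Lemma \ref{lem:sector}, so that $\| \Theta \|_{1} \le C L \| f \|_{1}$.
Let $B$ be the union of $\{ \Hopf f > 1 \}$, $\{ \Theta > L \}$ and the exceptional null set.
By \eqref{eqn:hopf}, $m(B) \le C \| f \|_{1}$.
For $x \notin B$, the function $F(z) = T_{z} f(x)$ satisfies $|z F'(z)| \le \sqrt{2L} \le L$,
and Lemma \ref{lem:markov} applies.
\end{proof}

\section{Weak-type inequality}\label{sec:weak}

By Proposition \ref{prop:derivative}, each bounded piece of $f$ may be averaged over a short time interval at little cost.
The next result controls such averages.
Different pieces need different intervals, and we treat all of them at once
because adding separate weak-type bounds would lose a further logarithm.

\begin{proposition}\label{prop:averages}
Let $S$ be a sub-Markovian operator satisfying \eqref{eqn:ritt}.
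Let $0 \le f_{k} \in L^{1}(m)$ and $\delta_{k} = e^{-\omega_{k}}$ for $k \ge 1$,
where $\omega_{k} > 0$ and $\sum_{k} 1/\omega_{k} \le 1$.
Set $I_{k}(n) = \Z \cap [n, (1 + \delta_{k}) n]$ and
\[
V_{n} = \sum_{k} \frac{1}{\# I_{k}(n)} \sum_{i \in I_{k}(n)} S^{i} f_{k}.
\]
Then
\[
m \Big( \sup_{n \ge 1} V_{n} > 1 \Big) \le C \sum_{k} \omega_{k} \| f_{k} \|_{1}.
\]
\end{proposition}

\begin{proof}
We may assume that $\Xi := \sum_{k} \omega_{k} \| f_{k} \|_{1}$ is finite. Note that $\omega_{k} \ge 1$.
Fix $N$, and let $E = \{ \max_{n \le N} V_{n} > 1 \}$. Then $m(E) < \infty$.
For $x \in E$, let $\theta(x)$ be the least $n$ such that $V_{n}(x) > 1$.
For $i \ge 0$, define
\[
\sigma_{k, i}(x) = \frac{\one_{I_{k}(\theta(x))}(i)}{\# I_{k}(\theta(x)) \, V_{\theta(x)}(x)}
\quad (x \in E),
\qquad
\beta_{k, i} = \sigma_{k, i} \, S^{i} f_{k},
\]
with $\sigma_{k, i} = 0$ outside $E$.
These functions vanish unless $1 \le i \le 2N$.
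Since $\# I_{k}(n) \ge \delta_{k} n$ and $I_{k}(n) \subset [n, 2n]$, we have
\begin{equation}\label{eqn:sigma}
\sum_{i} \sigma_{k, i} \le \one_{E},
\qquad
\sigma_{k, i} \le \min \Big\{ 1, \frac{2}{\delta_{k} i} \Big\},
\qquad
\sum_{k, i} \beta_{k, i} = \one_{E}.
\end{equation}
Put $e_{k} = \sum_{i} \| \beta_{k, i} \|_{1}$, so that $\sum_{k} e_{k} = m(E)$.
We claim that
\begin{equation}\label{eqn:claim}
e_{k}^{2} \le \| f_{k} \|_{1} \big( C \omega_{k} e_{k} + 2 m(E) \big).
\end{equation}

Fix $k$ and omit it from the notation.
The adjoint $S^{*}$ is positive on $L^{\infty}(m)$ and $S^{*} 1 \le 1$, so $(S^{*} g)^{2} \le S^{*}(g^{2})$ for real $g$.
Consider the potentials
\[
U_{i} = \sum_{n \ge 0} (S^{*})^{n} \sigma_{i+n} = \sigma_{i} + S^{*} U_{i+1}.
\]
They satisfy
\[
U_{i}^{2} \le 2 \sigma_{i} U_{i} + (S^{*} U_{i+1})^{2} \le 2 \sigma_{i} U_{i} + S^{*}(U_{i+1}^{2}).
\]
Iteration gives $U_{0}^{2} \le 2 \sum_{i} (S^{*})^{i} (\sigma_{i} U_{i})$,
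which is a form of Kac's second moment formula (see \cite{FP}).
Since $e = \int f U_{0}$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eqn:second}
e^{2} \le \| f \|_{1} \int_{X} f U_{0}^{2} \, dm
\le 2 \| f \|_{1} \sum_{i \ge 1} \sum_{n \ge 0} \int_{X} (S^{n} \beta_{i}) \, \sigma_{i+n} \, dm.
\end{equation}
For each $i$, we divide the inner sum into three ranges.

By the second bound in \eqref{eqn:sigma}, the terms with $n \le \delta i$ contribute at most
\[
(\delta i + 1) \min \Big\{ 1, \frac{2}{\delta i} \Big\} \| \beta_{i} \|_{1} \le 3 \| \beta_{i} \|_{1}.
\]

By the first bound in \eqref{eqn:sigma} and \eqref{eqn:ritt}, the terms with $\delta i < n \le i$ contribute at most
\[
\Big\| \max_{\delta i < n \le i} S^{n} \beta_{i} \Big\|_{1}
\le \Big( 1 + \sum_{\delta i < n < i} \frac{K}{n} \Big) \| \beta_{i} \|_{1}
\le \big( 1 + K (1 + \omega) \big) \| \beta_{i} \|_{1}.
\]

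For $n > i$, write $S^{n} = S^{n+i} + D_{n}$ with $D_{n} = S^{n} (I - S^{i})$.
By \eqref{eqn:ritt}, $\| D_{n} \| \to 0$ as $n \to \infty$, and
\[
\| D_{n} - D_{n+1} \| \le i \, \| S^{n} (I - S)^{2} \| \le 9 K^{2} i \, n^{-2}.
\]
Hence the terms containing $D_{n}$ contribute at most
$\| \sup_{n > i} |D_{n} \beta_{i}| \, \|_{1} \le 9 K^{2} \| \beta_{i} \|_{1}$.
We sum the remaining terms over $i$ as well.
Since $\sum_{i} \beta_{i} \le 1$ and $S$ is sub-Markovian,
\[
\sum_{i} \sum_{n > i} \int_{X} (S^{n+i} \beta_{i}) \, \sigma_{n+i} \, dm
\le \sum_{l} \int_{X} S^{l} \Big( \sum_{i} \beta_{i} \Big) \sigma_{l} \, dm
\le m(E).
\]
Inserting these estimates into \eqref{eqn:second}, we obtain \eqref{eqn:claim}.

It follows from \eqref{eqn:claim} that
$e_{k} \le C \omega_{k} \| f_{k} \|_{1} + (2 m(E) \| f_{k} \|_{1})^{1/2}$.
By the Cauchy--Schwarz inequality, $\sum_{k} \| f_{k} \|_{1}^{1/2} \le \Xi^{1/2}$.
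Therefore $m(E) \le C \Xi + (2 m(E) \Xi)^{1/2}$, and thus $m(E) \le C \Xi$.
Now let $N \to \infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:maximal}]
We first prove the maximal inequality for semigroups.
By positivity, homogeneity and the bound $\ell(2s) \le 2 \ell(s)$, it suffices to show that
\begin{equation}\label{eqn:goal}
m \Big( \sup_{t > 0} T_{t} f > 2 \Big) \le C \int_{X} f \, \ell(f) \, dm
\end{equation}
for $f \ge 0$.
For $k \ge 1$, let $f_{k}$ be the restriction of $f$ to the set $\{ 2^{k-1} \le \ell(f) < 2^{k} \}$.
Since $\ell \ge 1$, we have $f = \sum_{k} f_{k}$.
Moreover, $\log(1 + f_{k}) \le \exp\exp(2^{k})$.
By Proposition \ref{prop:derivative}, there are a constant $C_{1} \ge 1$ and a set $B$ with
$m(B) \le C \sum_{k} \| f_{k} \|_{1} = C \| f \|_{1}$ such that
\[
|t \, \partial_{t} T_{t} f_{k}(x)| \le C_{1} \exp(4 \cdot 2^{k}), \quad \forall k \ge 1, \ t > 0, \ x \notin B.
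\]
Set $\omega_{k} = 5 \cdot 2^{k} + \log C_{1}$ and $\delta_{k} = e^{-\omega_{k}}$.
Then, outside $B$,
\[
|T_{s} f_{k} - T_{t} f_{k}| \le \exp(-2^{k})
\quad \text{for} \quad t \le s \le (1 + \delta_{k}) t.
\]
Apply Proposition \ref{prop:averages} to $S = T_{h}$, where $h > 0$.
Since $\sum_{k} \exp(-2^{k}) \le 1$, we have $T_{nh} f \le 1 + V_{n}$ a.e. outside $B$.
Consequently,
\[
m \Big( \sup_{n \ge 1} T_{nh} f > 2 \Big)
\le m(B) + C \sum_{k} 2^{k} \| f_{k} \|_{1}
\le C \int_{X} f \, \ell(f) \, dm.
\]
Let $h = 2^{-i}$ and $i \to \infty$.
Since $T_{t} f(x)$ is continuous in $t$, we obtain \eqref{eqn:goal}.
The inequality \eqref{eqn:maximal} for powers then follows from Lemma \ref{lem:poisson}.

We turn to convergence. Let $\M$ denote either of the two maximal operators.
The part of $f$ where $|f| \le \lambda/2$ has maximal function at most $\lambda/2$.
Applying \eqref{eqn:maximal} to the rest, we get
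\begin{equation}\label{eqn:weak2}
m(\M f > \lambda) \le C \lambda^{-2} \| f \|_{2}^{2}, \quad \forall f \in L^{1}(m) \cap L^{2}(m).
\end{equation}
The operator $T$ extends to a positive contraction of $L^{2}(m)$,
and \eqref{eqn:weak2} for powers extends to $L^{2}(m)$ by monotone convergence.
By the mean ergodic theorem, the functions $g_{0} + (I - T) g$,
where $T g_{0} = g_{0} \in L^{2}(m)$ and $g \in L^{1}(m) \cap L^{2}(m)$, are dense in $L^{2}(m)$.
Their orbits converge almost everywhere, because $\sum_{n} \| T^{n} (I - T)^{2} g \|_{1} < \infty$.
By \eqref{eqn:weak2}, $T^{n} f$ converges almost everywhere for every $f \in L^{2}(m)$.

For a semigroup and $f \in L^{1}(m) \cap L^{\infty}(m)$, we have
\[
\limsup_{t \to 0} |T_{t} f - f| \le \M (f - T_{s} f) + |f - T_{s} f|, \quad \forall s > 0,
\]
and $\| f - T_{s} f \|_{2} \to 0$ as $s \to 0$.
Hence $T_{t} f \to f$ almost everywhere by \eqref{eqn:weak2}.

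Now assume only that $\int_{X} |f| \, \ell(|f|) \, dm < \infty$.
For each fixed $\lambda$, the right-hand side of \eqref{eqn:maximal} for $f \one_{\{ |f| > N \}}$ tends to $0$ as $N \to \infty$.
So both convergence statements pass from the truncations $f \one_{\{ |f| \le N \}}$ to $f$.

It remains to consider $t \to \infty$. We have
\[
\sup_{n \le t \le n+1} |T_{t} f - T_{n} f| \le \sup_{t \ge n} |A T_{t} f| \le \int_{n}^{\infty} |A^{2} T_{t} f| \, dt.
\]
The last function decreases with $n$, and its $L^{1}$ norm is at most $4 K^{2} \| f \|_{1} / n$.
It therefore tends to $0$ almost everywhere, and the convergence of $T_{t} f$ follows from that of $T_{1}^{n} f$.
\end{proof}

\end{document}
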